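\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[The modified Busemann-Petty problem]{A short solution of the modified Busemann-Petty problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge 5$, an origin-symmetric convex body in $\R^n$ can have smaller central sections than another and yet larger volume. Koldobsky, Yaskin and Yaskina showed that this cannot happen if one compares Riesz derivatives of order $n-4$ of the section functions, and that this order is critical. We give a short proof of their theorem. The affirmative part comes from Brunn's theorem and one Gaussian integral, and the negative part from integrating one explicit function over a cylinder.
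\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be origin-symmetric convex bodies in $\R^n$, and put
$$S_K(\xi)=\vol_{n-1}(K\cap\xi^\perp),\qquad \xi\in S^{n-1}.$$
Busemann and Petty asked whether $S_K\le S_L$ forces $\vol_n(K)\le\vol_n(L)$. This is so exactly when $n\le4$; see \cite{GKS}, \cite{Z} and, for the history, \cite{K3}.

Koldobsky, Yaskin and Yaskina \cite{KYY} found a hypothesis on central sections that works in higher dimensions too. Regard $S_K$ as a function on $\R^n\setminus\{0\}$, homogeneous of degree $-1$, and write
$$(-\Delta)^{p/2}f=(2\pi)^{-n}\big(|x|^p\hat f\,\big)^\wedge,$$
where $|x|$ is the Euclidean norm and $\hat f$ is the distributional Fourier transform. Their condition reads
\begin{equation}\label{cond}
(-\Delta)^{(n-\alpha-4)/2}S_K(\xi)\le(-\Delta)^{(n-\alpha-4)/2}S_L(\xi)\quad\text{for all }\xi\in S^{n-1}.
\end{equation}
The purpose of this note is to give a short proof of their result.

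\begin{Thm}\label{main}
{\rm (i)} Let $n\ge4$ and $-3<\alpha\le0$. If infinitely smooth origin-symmetric convex bodies $K,L\subset\R^n$ satisfy \eqref{cond}, then
$$\vol_n(K)\le\vol_n(L).$$

{\rm (ii)} Let $n\ge5$ and $0<\alpha\le n-4$. Then some infinitely smooth origin-symmetric convex bodies $K,L\subset\R^n$ satisfy \eqref{cond} although
$$\vol_n(L)<\vol_n(K).$$
\end{Thm}

Part (ii) includes the range $0<\alpha\le1$ of Theorem 1.1 in the arXiv version of \cite{KYY}, where it is also remarked that larger $\alpha$ are possible in higher dimensions. The choices $(n,\alpha)=(4,0)$ and $\alpha=n-4$ give the classical answers in dimension $4$ and in dimensions $n\ge5$.

The proof in \cite{KYY} determines the sign of the Fourier transform of $|x|^{-n+\alpha+4}\|x\|_K^{-1}$. It needs a regularity lemma for weighted parallel section functions, their fractional derivatives, analytic continuation in the order, Parseval's formula on the sphere and, for the counterexample, a long asymptotic estimate. Rubin \cite{R} gave another proof, by generalized cosine transforms, which also covers complex and quaternionic spaces. It too rests on the smoothness of weighted section functions.

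None of these tools is used here, because we never compute that Fourier transform. Condition \eqref{cond} says that a certain homogeneous function is positive-definite, and we integrate this function over convex bodies. No section function of parallel hyperplanes has to be differentiated, and in the counterexample the decisive sign is that of the polynomial $3|y|^2-\alpha$.

Several ingredients are borrowed. The volume comparison and the final perturbation follow Lutwak \cite{L} and Gardner \cite{G}, and our pointwise form of the comparison is as in Zvavitch \cite{Zv}. The use of Brunn's theorem for this problem is familiar from \cite{GKS} (see also the elementary treatment in \cite{BFM}). Removing the weight by intersecting with balls is taken from \cite{KYY}. The closest argument to our Lemma \ref{pos} is Haddad's \cite[Lemma 1]{H}, which also splits a section function into indicators of intervals. It would give the one-dimensional inequality we need for $\alpha\le-1$, but not up to the critical value $\alpha=0$. Gaussian smoothing of an indicator is used for a related problem in \cite{LLX}. Cylinders appear as counterexamples in \cite{Gi}, \cite{P}, \cite{G}, and testing against derivatives of a Gaussian goes back at least to Koldobsky's second derivative test \cite{K2}.

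\section{The class $\PP_\alpha$}

All bodies have the origin as an interior point. We write $\|x\|_K$ for the norm with unit ball $K$ and $\rho_K(x)=\|x\|_K^{-1}$ for the radial function. The body is \emph{infinitely smooth} if its norm is $C^\infty$ outside the origin. The letter $C$ denotes positive constants.

For Schwartz functions $\hat\phi(\xi)=\int\phi(x)e^{-i\langle x,\xi\rangle}dx$, and for distributions $\langle\hat f,\phi\rangle=\langle f,\hat\phi\rangle$. If $f$ is even, then $(\hat f\,)^\wedge=(2\pi)^nf$. We quote three standard facts.

\begin{itemize}
\item[(A)] Let $f$ be real, even, $C^\infty$ outside the origin and homogeneous of degree $-k$, where $0<k<n$. Then $\hat f$ is a function of the same kind, of degree $k-n$ \cite[Lemma 3.16]{K3}.
\item[(B)] For an origin-symmetric convex body $K$ one has
$(\|x\|_K^{1-n})^\wedge=\pi(n-1)S_K$ \cite{K1}.
\item[(C)] (Brunn) For an origin-symmetric convex body $M$ and $\theta\in S^{n-1}$, the even function $t\mapsto\vol_{n-1}(M\cap(\theta^\perp+t\theta))$ is non-increasing on $[0,\infty)$ \cite[Section 2.2]{K3}.
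\end{itemize}

For $-3<\alpha<n-3$, let $\PP_\alpha$ be the class of real even functions $g$ that are $C^\infty$ outside the origin, homogeneous of degree $-\alpha-3$, and \emph{positive-definite}, meaning that $\hat g\ge0$. The two lemmas of this section show what changes as $\alpha$ passes zero.

\begin{Lem}\label{pos}
Let $n\ge4$, $-3<\alpha\le0$ and $g\in\PP_\alpha$. Then $\int_Mg(x)\,dx\ge0$ for every origin-symmetric convex body $M\subset\R^n$.
\end{Lem}

\begin{proof}
Let $\chi$ be the indicator of $M$, and let $\phi_\varepsilon$ be the convolution of $\chi$ with the Gaussian density whose Fourier transform is $e^{-\varepsilon|\xi|^2}$. This is a Schwartz function with values in $[0,1]$, and $\phi_\varepsilon\to\chi$ almost everywhere and in $L_1$ as $\varepsilon\to0$. Since $g$ is integrable on the unit ball and bounded outside it, $\int g\phi_\varepsilon\to\int_Mg$. By (A) and polar coordinates,
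\begin{equation}\label{polar}
(2\pi)^n\int_{\R^n}g\phi_\varepsilon=\int_{\R^n}\hat g\,\hat\phi_\varepsilon
=\int_{S^{n-1}}\hat g(\theta)\int_0^\infty r^{\alpha+2}e^{-\varepsilon r^2}\hat\chi(r\theta)\,dr\,d\theta.
\end{equation}
So it is enough to show that the inner integral is non-negative.

Fix $\theta$, and let $A(t)=\vol_{n-1}(M\cap(\theta^\perp+t\theta))$. By (C), for $0<s<A(0)$ the set $\{A>s\}$ is an interval with endpoints $\pm a(s)$. Hence
$$\hat\chi(r\theta)=\int_\R A(t)\cos(rt)\,dt=2\int_0^{A(0)}\frac{\sin(a(s)r)}{r}\,ds,$$
and it remains to check that
\begin{equation}\label{sine}
\int_0^\infty r^{\alpha+1}e^{-\varepsilon r^2}\sin(ar)\,dr\ge0\qquad(a\ge0,\ \varepsilon>0).
\end{equation}
For $\alpha=0$ this integral equals $\frac{\sqrt\pi}{4}\,a\,\varepsilon^{-3/2}e^{-a^2/(4\varepsilon)}$. For $\alpha<0$ substitute
$$r^\alpha=\frac1{\Gamma(-\alpha/2)}\int_0^\infty u^{-1-\alpha/2}e^{-ur^2}\,du$$
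and apply the case $\alpha=0$ with $\varepsilon+u$ in place of $\varepsilon$. Both changes in the order of integration are legitimate, because $|\sin(ar)|\le ar$, the function $a(s)$ is bounded, and $\alpha+2>-1$.
\end{proof}

From now on we write $x=(y,t)$ with $y\in\R^{n-1}$ and $t\in\R$.

\begin{Lem}\label{neg}
Let $0<\alpha\le n-4$, and put
$$G(x)=\frac{t\,(3|y|^2-\alpha t^2)}{|x|^{\alpha+5}},\qquad g_\alpha=\partial_tG.$$
Then $g_\alpha\in\PP_\alpha$, and
\begin{equation}\label{line}
\int_{-1}^1g_\alpha(y,t)\,dt<0\qquad\text{for }0<|y|<\sqrt{\alpha/3}.
\end{equation}
\end{Lem}

\begin{proof}
The integral in \eqref{line} is $2G(y,1)$, which has the sign of $3|y|^2-\alpha$. Clearly $g_\alpha$ is even, smooth outside the origin and homogeneous of degree $-\alpha-3$, so only $\hat g_\alpha\ge0$ needs proof.

Let $\gamma(x)=e^{-|x|^2/2}$ and $c=\int_0^\infty r^{\alpha+2}e^{-r^2/2}dr$. We have $\partial_t^3\gamma=(3t-t^3)\gamma$ and $\int_0^\infty r^{\alpha+4}e^{-r^2/2}dr=(\alpha+3)c$. Thus, for $x\ne0$,
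$$\int_0^\infty r^{\alpha+1}(\partial_t^3\gamma)(rx)\,dr=c\left(\frac{3t}{|x|^{\alpha+3}}-\frac{(\alpha+3)t^3}{|x|^{\alpha+5}}\right)=c\,G(x).$$
One more derivative in $t$ gives
$$c\,g_\alpha(x)=\int_0^\infty r^{\alpha+2}(\partial_t^4\gamma)(rx)\,dr.$$
The Fourier transform of $\partial_t^4\gamma$ is $(2\pi)^{n/2}\xi_n^4\gamma(\xi)\ge0$, so all its dilates are positive-definite. The integral of the absolute value of the last integrand is at most $C|x|^{-\alpha-3}$, and $\alpha+3<n$. By Fubini's theorem, $\langle g_\alpha,\hat\phi\rangle\ge0$ for every Schwartz function $\phi\ge0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $p=n-\alpha-4$; in both parts $0\le p<n-1$. For infinitely smooth origin-symmetric convex bodies $K$ and $L$ let
$$h(x)=\|x\|_L^{1-n}-\|x\|_K^{1-n}.$$
The function $|x|^ph$ is homogeneous of degree $-\alpha-3$. By (B) and Fourier inversion,
$$(-\Delta)^{p/2}(S_L-S_K)=\frac1{\pi(n-1)}\big(|x|^ph\big)^\wedge.$$
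Therefore
\begin{equation}\label{equiv}
\text{condition \eqref{cond} holds if and only if } |x|^ph\in\PP_\alpha.
\end{equation}

The volumes are controlled by $h$ as follows:
\begin{equation}\label{vol}
\int_Kh(x)\,dx\le(n-1)\big(\vol_n(L)-\vol_n(K)\big)\le\int_Lh(x)\,dx.
\end{equation}
Indeed, polar coordinates and the arithmetic-geometric mean inequality $n\rho_K\rho_L^{n-1}\le\rho_K^n+(n-1)\rho_L^n$ give
$$\int_Kh=\int_{S^{n-1}}\rho_K\big(\rho_L^{n-1}-\rho_K^{n-1}\big)\le\frac{n-1}n\int_{S^{n-1}}\big(\rho_L^n-\rho_K^n\big).$$
This is the left inequality in \eqref{vol}. Exchanging $K$ and $L$ gives the right one.

\medskip
We begin with the affirmative part. Let $-3<\alpha\le0$ and assume \eqref{cond}, so that $g=|x|^ph\in\PP_\alpha$. If $p=0$, Lemma \ref{pos} says that $\int_Kh\ge0$. If $p>0$, write $|x|^{-p}=p\int_{|x|}^\infty s^{-p-1}ds$ and let $B$ be the Euclidean unit ball. Since $h$ is integrable on $K$, Fubini's theorem and Lemma \ref{pos}, applied to the bodies $K\cap sB$, give
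$$\int_Kh(x)\,dx=p\int_0^\infty s^{-p-1}\int_{K\cap sB}g(x)\,dx\,ds\ge0.$$
By \eqref{vol}, $\vol_n(K)\le\vol_n(L)$.

\medskip
We turn to the negative part. Let $0<\alpha\le n-4$, put $b=\sqrt{\alpha/3}$, and consider the cylinder
$$Z=\{(y,t):|y|\le b,\ |t|\le1\}.$$
The function $g_\alpha|y|^{-p}$ is integrable on $Z$, because
$$|g_\alpha(x)|\,|y|^{-p}\le C|x|^{-\alpha-3}|y|^{-p}\le C|y|^{-n+3/2}|t|^{-1/2}$$
and $y$ has $n-1$ coordinates. Integrating first in $t$, we get from \eqref{line} that
\begin{equation}\label{cyl}
\int_Zg_\alpha(x)|y|^{-p}\,dx<0.
\end{equation}

A single passage to the limit now smooths the cylinder and replaces $|y|$ by a Euclidean norm. For $m\in\mathbb N$ let $T_m(y,t)=(y,t/m)$, and let $Z_m$ be the unit ball of the norm
$$\big((|y|/b)^{2m}+t^{2m}\big)^{1/(2m)}+|x|/m.$$
These norms dominate $\|x\|_Z$ and converge to it pointwise, and $|y|\le|T_mx|\to|y|$. By dominated convergence and \eqref{cyl}, we can fix $m$ so that
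$$\int_{Z_m}g_\alpha(x)|T_mx|^{-p}\,dx<0.$$
Set $L=T_mZ_m$ and $f=g_\alpha\circ T_m^{-1}$. Invertible linear changes of variables preserve positive-definiteness, so $f\in\PP_\alpha$, and the last inequality becomes
\begin{equation}\label{L}
\int_Lf(x)|x|^{-p}\,dx<0.
\end{equation}

Finally, for small $\varepsilon>0$ define $K$ by
$$\|x\|_K^{1-n}=\|x\|_L^{1-n}-\varepsilon f(x)|x|^{-p}.$$
The right-hand side is positive, even, smooth outside the origin and homogeneous of degree $1-n$. To see that $K$ is convex, note that $\|\cdot\|_L$ is the sum of a smooth norm and the norm of an ellipsoid. Its Hessian at each $x\in S^{n-1}$ is therefore positive definite on $x^\perp$. By compactness of the sphere, the same is true of $\|\cdot\|_K$ when $\varepsilon$ is small. The Hessian of $\|\cdot\|_K$ at $x$ annihilates $x$ by homogeneity, so it is positive semidefinite, and $\|\cdot\|_K$ is a norm.

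For this pair of bodies $|x|^ph=\varepsilon f\in\PP_\alpha$, so \eqref{cond} holds by \eqref{equiv}. On the other hand, \eqref{vol} and \eqref{L} give
$$(n-1)\big(\vol_n(L)-\vol_n(K)\big)\le\varepsilon\int_Lf(x)|x|^{-p}\,dx<0.$$
\hfill q.e.d.

\begin{Rmk}
In part {\rm (i)}, smoothness serves only to give \eqref{cond} a pointwise meaning. For arbitrary origin-symmetric convex bodies, read \eqref{cond} as saying that $\hat g$ is a positive distribution, where $g=|x|^ph$. Then $\hat g$ is a positive measure, and by homogeneity it has the form $r^{\alpha+2}dr\,d\mu(\theta)$ for a finite positive measure $\mu$ on $S^{n-1}$. The proof goes through with $d\mu(\theta)$ in place of $\hat g(\theta)\,d\theta$ in \eqref{polar}.
\end{Rmk}

\end{document}
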